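\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\sm}{\setminus}
\newcommand{\dd}{\partial}
\newcommand{\st}{\mathrm{st}}
\newcommand{\ot}{\mathrm{ot}}
\newcommand{\OB}{\operatorname{OB}}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}

\begin{abstract}
Casals, Murphy and Presas characterized overtwisted contact manifolds of dimension at least five by large neighborhoods, loose unknots, plastikstufes, contact surgeries and open books. We give a short proof of their theorem. The main step uses a loose unknot to displace an arbitrary ball from a page of an open book. It needs neither the model of the overtwisted disk nor an induction on the dimension. The criteria by surgeries and by open books both come from one explicit Legendrian sphere.
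\end{abstract}

\title{A short proof of the geometric criteria for overtwistedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 57R17. Secondary: 53D10, 53D35.}
\maketitle

\section{Introduction}\label{sec:intro}

Overtwisted contact structures are classified by homotopy theory, by the work of Eliashberg in dimension three \cite{El} and of Borman, Eliashberg and Murphy in general \cite{BEM}. In higher dimensions they are defined by the presence of a piecewise smooth disk whose contact germ involves a non-explicit constant. One therefore recognizes them through the criteria of Casals, Murphy and Presas \cite{CMP}. The purpose of this article is to give a simpler proof of these criteria.

\subsection{The main theorem}
Write $\la_\st=\frac12\sum r_i^2d\theta_i$ for the radial Liouville form on $\C^{n-1}$. The following is \cite[Theorem 1.1]{CMP}, with the index $n$ shifted by one.

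\begin{thm}[Casals--Murphy--Presas]\label{thm:main}
Let $Y$ be a connected contact manifold of dimension $2n+1\geq5$, and let $\alpha_\ot$ be any contact form on $\R^3$ with overtwisted kernel. The following are equivalent.
\begin{enumerate}
\item $Y$ is overtwisted.
\item $(\R^3\times\C^{n-1},\ker(\alpha_\ot+\la_\st))$ admits a contact embedding in $Y$.
\item The standard Legendrian unknot is loose in $Y$.
\item There is a small plastikstufe in $Y$ with spherical core and trivial rotation.
\item $Y$ results from contact $(+1)$--surgery along a loose Legendrian sphere in some contact manifold.
\end{enumerate}
For closed $Y$ they are also equivalent to:
\begin{enumerate}
\item[(6)] $Y$ is supported by a negatively stabilized open book.
\end{enumerate}
\end{thm}

\subsection{Earlier work on Theorem \ref{thm:main}}
Large neighborhoods as in (2) were first studied by Niederkr\"uger and Presas \cite{NP}. Loose Legendrians are due to Murphy \cite{Mu} and the plastikstufe to Niederkr\"uger \cite{Ni}, and the implication (4)$\Rightarrow$(3) was proved by Murphy, Niederkr\"uger, Plamenevskaya and Stipsicz \cite{MNPS}. The surgery in (5) is the inverse of Weinstein's \cite{We,Av}, and the open books in (6) are Giroux's \cite{Gi}.

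The proof in \cite{CMP} starts by locating the model disk of \cite{BEM} in a large neighborhood of an overtwisted submanifold. Branched covers, Milnor fibres and the theorem itself in lower dimension then give a Weinstein cobordism from an overtwisted sphere to the standard one, and this yields (3)$\Rightarrow$(1). Condition (5) is treated by constructing a plastikstufe, and condition (6) by computing the fronts of Lagrangian surgeries. The later criteria known to us \cite{Hu,Ad,HH1,CN,dPN} build on this theorem.

\subsection{The argument for Theorem \ref{thm:main}}
We reach (1) only through (3). Suppose that the unknot is loose in $Y$. Let $X$ be an overtwisted sphere, and let $P$ be a closed Weinstein page of an open book supporting $X$. In $Y\#X$ each cell of the skeleton of $P$ is subcritical or loose. It follows that \emph{every smooth ball in $Y\#X$ can be displaced from $P$ by a contact isotopy}. We use this twice.

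\begin{itemize}
\item[-] In $X\#X$ we displace the complement of a Darboux ball. Then $P$ lies in a Darboux ball. The set $X\sm P$ is just a thickened page, so its compact subsets embed in the standard sphere $S^{2n+1}_\st$.
\item[-] In $Y\#X$ we displace a ball containing an overtwisted disk. The disk then lies in $Y\#(X\sm P)$, and by the first step it embeds in $Y\#S^{2n+1}_\st\cong Y$.
\end{itemize}

For (5)$\Rightarrow$(3) we check by a formula that a meridian of a Legendrian sphere becomes loose after $(+1)$--surgery. If the sphere is loose, the sum of two opposite meridians can be unlinked from it, and so it is a loose standard unknot after the surgery. Condition (6) is a special case of (5).

Several ingredients are borrowed. Forming the sum with an overtwisted sphere, making Legendrians loose by adding the unknot to them, and moving them off an overtwisted disk are ideas of \cite[Sections 2 and 4]{CMP}, where they are applied to the attaching spheres of a cobordism. Compression onto the skeleton of a page was combined with Murphy's $h$--principle by Courte and Massot \cite{CoMa}, in a study of contactomorphism groups; loose Weinstein hypersurfaces also appear in \cite{La}. The implication (2)$\Rightarrow$(3) is known, see \cite[Appendix A]{CN}. Our lemma on the meridian is an explicit counterpart of the handle slides and cusp sums of \cite{DG}, \cite[Section 6]{CMP} and \cite{CM}.

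No result of \cite{CMP} is used. We quote the $h$--principles for overtwisted structures and for isotropic embeddings, the results of \cite{MNPS}, Giroux's existence theorem, and the standard relations between open books and surgery \cite{vK,Av,CM}. The proof in \cite{CMP} draws on these sources as well. Giroux's theorem, which enters there only in (1)$\Rightarrow$(6), enters here in (3)$\Rightarrow$(1) too. From differential topology we also use a classical isotopy theorem of Haefliger.

\subsection{Organization}
Section \ref{sec:prelim} states the quoted results and proves two lemmas on isotropic submanifolds. Sections \ref{sec:large}, \ref{sec:page} and \ref{sec:surgery} prove (2)$\Rightarrow$(3), (3)$\Rightarrow$(1) and (5)$\Rightarrow$(3) respectively. Section \ref{sec:stab} treats condition (6), and Section \ref{sec:proof} assembles the proof.

\section{Preliminaries}\label{sec:prelim}

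Contact manifolds are connected, cooriented and without boundary, and have dimension $2n+1\geq5$ unless we say otherwise. Contact embeddings preserve coorientations. The jet space $J^1Q=T^*Q\times\R$ carries the form $dz-p\,dq$.

\subsection{Darboux balls and unknots}\label{ssec:unknot}
A \emph{Darboux ball} is the image of a closed hemisphere of $S^{2n+1}_\st$ under a contact embedding. Any two Darboux balls in a contact manifold are related by a compactly supported contact isotopy \cite[Section 2.6]{Ge}. Every compact subset of $J^1\R^n\cong S^{2n+1}_\st\sm\{\text{point}\}$ lies in a Darboux ball. To form $M\#M'$ one removes the interiors of two Darboux balls, parametrized by opposite hemispheres, and glues along the equator. Thus $M\#S^{2n+1}_\st\cong M$, whichever balls are used.

A function $f:\R^n\to\R$ having $0$ as a regular value defines an embedded Legendrian
\[
\La_f=\bigl\{\bigl(q,\tfrac32t\,df_q,t^3\bigr):\ t^2=f(q)\bigr\}\subset J^1\R^n ,
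\]
whose front is $\{z^2=f(q)^3\}$. If $\{f\geq0\}$ is a smoothly embedded closed disk, then $\La_f$ is a sphere. Its Legendrian isotopy class does not depend on $f$, and is that of $\R^{n+1}\cap S^{2n+1}_\st$. A \emph{standard unknot} in $M$ is the image of such a sphere in a Darboux ball. The standard unknots in $M$ form one Legendrian isotopy class.

The group $O(n+1)$ lies in the connected group $U(n+1)$. Hence every orthogonal map of a standard unknot to itself is induced by a Legendrian isotopy, and this isotopy takes place in a Darboux ball because its trace misses a point of the sphere.

\subsection{Loose Legendrians}
Let $\sigma$ be a Legendrian arc crossing a closed box $B\subset J^1\R$ whose front is a zigzag, that is, an embedded curve with exactly two cusps. A Legendrian curve in a contact $3$--manifold is \emph{stabilized} if it has a chart $(B,\sigma)$. A \emph{loose chart} is a pair
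\[
\bigl(B\times[-\rho,\rho]^{2n-2},\ \sigma\times[-\rho,\rho]^{n-1}\times\{0\}\bigr)\quad\text{in }J^1\R\times T^*\R^{n-1},
\]
where $\rho$ exceeds a constant determined by $(B,\sigma)$. Topologically it is a closed ball meeting the Legendrian in a disk. A connected Legendrian is \emph{loose} if it has a loose chart \cite{Mu}. Equivalently, it has a chart $(B\times G,\sigma\times Q)$, where $Q$ is a closed $(n-1)$--manifold and $G\subset T^*Q$ is any neighborhood of the zero section \cite[Section 4.2]{MNPS}.

If the standard unknot is loose in a connected open subset of $M$, then it is loose in $M$. If it is loose in $M$, then it is loose in the complement of a Darboux ball $b$. To see this, isotope a loose unknot into a tiny Darboux ball, and choose $b$ disjoint from that ball, from the trace of the isotopy and from the original loose chart.

A \emph{formal isotropic embedding} is a smooth embedding together with a homotopy of its differential, through monomorphisms, to an isotropic monomorphism.

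\begin{thm}[Gromov, Eliashberg, Murphy]\label{thm:h}
Consider proper embeddings of a connected manifold of dimension $k\leq n$ in a contact manifold.
\begin{itemize}
\item[(a)] A formal isotropic embedding that is genuine outside a compact set is formally isotopic, with compact support, to an isotropic embedding. For $k=n$ the latter can be taken loose.
\item[(b)] Two isotropic embeddings that are formally isotopic with compact support, and are both loose if $k=n$, are related by a compactly supported contact isotopy.
\end{itemize}
\end{thm}

See \cite[Chapter 7]{CE}, and for $k=n$ also \cite{Mu} and \cite[Proposition 2.1]{EM}. We use this theorem only through the next lemma.

\begin{lemma}\label{lem:move}
Let $L\subset M$ be a connected, properly embedded isotropic submanifold that is subcritical or loose, and let $A\subset M$ be closed. If a compactly supported smooth isotopy displaces $A$ from $L$, then so does a compactly supported contact isotopy.
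\end{lemma}

\begin{proof}
By inverting isotopies we may move $L$ instead of $A$. By homotopy lifting, the smooth isotopy of $L$ underlies a compactly supported formal isotopy. It ends at a formal isotropic embedding in $M\sm A$ that is genuine outside a compact set. Theorem \ref{thm:h}(a), applied in $M\sm A$, continues it to an isotropic embedding $L'\subset M\sm A$ that is subcritical or loose. Theorem \ref{thm:h}(b), applied in $M$, carries $L$ to $L'$.
\end{proof}

Adding a standard unknot does not change a Legendrian. We need this familiar fact with some control on the connecting tube.

\begin{lemma}\label{lem:sum}
Let $L\subset M$ be a connected, properly embedded Legendrian, and let $U$ be a standard unknot in $M\sm L$. Let $V\subset M$ be a connected open set meeting both, with $\pi_1(V)\to\pi_1(M)$ onto. Then a compactly supported contact isotopy takes $L$ to a Legendrian $L\#U$, obtained from $L\cup U$ by a connected sum in a small neighborhood of an arc in $V$. If $L$ and $U$ are oriented, the sum can be made to respect the orientations.
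\end{lemma}

\begin{proof}
Identify a neighborhood of a point of $L\cap V$ with $J^1\R^n$, so that the point is the origin and $L=\La_f$ with $f(q)=-q_1$. Change $f$ on a compact subset of $\{q_1>0\}$ so that $\{f\geq0\}$ gains a second component, a round disk centered on the $q_1$--axis. This adds to $L$ a standard unknot $U_0$. The segment $\gamma$ of the $q_1$--axis between the two components is an isotropic arc from $L$ to $U_0$. Replacing $f$ by a smoothing of $\max(f,\varepsilon-\operatorname{dist}(\cdot,\gamma)^2)$ produces a connected sum $L\#U_0$, and for small $\varepsilon$ the change takes place arbitrarily near $\gamma$. The new region $\{f\geq0\}$ is isotopic with compact support to the half-space $\{q_1\leq 0\}$. So $L\#U_0$ is Legendrian isotopic to $L$ with compact support.

A compactly supported contact isotopy of $M\sm L$ ends at a map $g$ with $g(U_0)=U$. By Subsection \ref{ssec:unknot} we can prescribe the effect of $g$ on orientations, and arrange that both ends of $g(\gamma)$ lie in $V$. The arc $g(\gamma)$ is then homotopic into $V$ relative to its ends. Since $n\geq2$, general position turns the homotopy into a smooth isotopy of the open arc, compactly supported in $M\sm(L\cup U)$. The open arc is subcritical, so by Lemma \ref{lem:move} we may assume that $g(\gamma)\subset V$. Put $L\#U=g(L\#U_0)$, with $\varepsilon$ small.
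\end{proof}

\begin{coro}\label{cor:loose}
Let $L\subset M$ be a connected, properly embedded Legendrian. If the standard unknot is loose in $M\sm L$, then $L$ is loose.
\end{coro}

\begin{proof}
Let $C\subset M\sm L$ be a loose chart for a standard unknot $U$ in $M\sm L$. Apply Lemma \ref{lem:sum} with $V=M\sm C$. Then $C$ is a loose chart for $L\#U$.
\end{proof}

\subsection{Overtwisted disks and the plastikstufe}
A contact manifold is \emph{overtwisted} if it contains a compact $2n$--disk with a certain contact germ \cite{BEM}. We never need to know which germ this is.

\begin{thm}[{\cite[Corollaries 1.3 and 1.4]{BEM}}]\label{thm:bem}
In every odd dimension at least three the sphere carries an overtwisted contact structure. An open ball with any contact structure admits a contact embedding in every overtwisted manifold of the same dimension.
\end{thm}

Let $\alpha_0=\cos r\,dz+r\sin r\,d\theta$ on $\R^3$, and let $D_\ot=\{z=0,\ r\leq\pi\}$. A \emph{plastikstufe with spherical core} is the image of $D_\ot\times S^{n-1}$ under a contact embedding of a neighborhood of it in $(\R^3\times T^*S^{n-1},\alpha_0-p\,dq)$. It is \emph{small} if it lies in an open ball. It has \emph{trivial rotation} if the product of a radial segment with $S^{n-1}$ has, in that ball, the rotation class of a punctured Legendrian disk.

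\begin{thm}[{\cite[Theorem 1.1, Section 4 and Corollary 2.2]{MNPS}}]\label{thm:mnps}\
\begin{itemize}
\item[(a)] A Legendrian disjoint from a small plastikstufe with spherical core and trivial rotation is loose.
\item[(b)] Some contact structure on $S^{2n+1}$ contains such a plastikstufe.
\item[(c)] In dimension three, a Legendrian knot disjoint from an overtwisted disk is stabilized.
\end{itemize}
\end{thm}

\subsection{Contact surgery}\label{ssec:surgery}
On $\R^{n+1}\times\R^{n+1}$ take Weinstein's Liouville form $\beta=2y\cdot dx+x\cdot dy$, and put
\[
N_-=\{|x|=1\}\supset\La_-=\{|x|=1,\ y=0\},\qquad N_+=\{|y|=1\}\supset\La_+=\{x=0,\ |y|=1\}.
\]
We have $\beta=d(x\cdot y)+y\cdot dx=d(2x\cdot y)-x\cdot dy$. So each $N_\pm$ is a copy of $J^1S^n$ with zero section $\La_\pm$, in the coordinates
\begin{equation}\label{eq:jet}
(q,p,z)=(x,-y^\perp,x\cdot y)\ \text{ on }N_-,\qquad (q,p,z)=(y,x^\perp,2x\cdot y)\ \text{ on }N_+ .
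\end{equation}
Here $\perp$ denotes the component orthogonal to $q$. The Liouville flow gives the contactomorphism
\[
\Phi:N_+\sm\La_+\longrightarrow N_-\sm\La_-,\qquad\Phi(x,y)=(x/|x|,\ |x|^2y).
\]
It intertwines the contact dilations $\delta_s(x,y)=(sx,y)$ of $N_+$ and $\delta_s(x,y)=(x,s^2y)$ of $N_-$.

Legendrian surgery replaces the attaching sphere $\La_-$ by the belt sphere $\La_+$ \cite{We}, and \emph{contact $(+1)$--surgery} is the inverse operation. That is, one identifies a neighborhood of a Legendrian sphere $\La\subset Y'$ with $\{|x|<\varepsilon\}\subset N_+$, removes $\La$, and glues in $\{|y|<\varepsilon^2\}\subset N_-$ by $\Phi$. Any parametrization of $\La$ is allowed. For the description by a Dehn twist see \cite{Av}.

\subsection{Open book decompositions}\label{ssec:ob}
Let $(W,\la)$ be a Liouville domain of dimension $2n$, with completion $\widehat W$ and Liouville field $Z$. Let $\varphi$ be an exact symplectomorphism supported in $\Int W$, and write $\varphi^*\la=\la+dT$ with $T>0$. The contact manifold $\OB(W,\varphi)$ is the union of the mapping torus
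\[
(\widehat W\times\R,\ dt+\la)\big/\,(w,t+T(w))\sim(\varphi(w),t)
\]
and of the binding $\dd W$ at infinity. Near the binding the contact structure is the kernel of $\la|_{\dd W}+r^2d\theta$ on $\dd W\times D^2$, with $\theta$ proportional to $t$. The closure $P$ of $\widehat W\times\{0\}$ is a \emph{closed page}. Its complement is the subset $\{0<t<T(w)\}$ of $\widehat W\times\R$.

\begin{thm}[Giroux \cite{Gi}; see also \cite{HH2}]\label{thm:giroux}
Every closed contact manifold is contactomorphic to some $\OB(W,\varphi)$ with $W$ a Weinstein domain.
\end{thm}

For Weinstein $W$ the field $Z$ is gradient-like for a Morse function. List the stable manifolds of the critical points as $e_1,\dots,e_m$, by increasing critical value. Each $e_j$ is an embedded open disk of dimension at most $n$ on which $\la$ vanishes, and each union $K_j=e_1\cup\dots\cup e_j$ is compact \cite[Chapters 9 and 11]{CE}. The \emph{skeleton} $K=K_m$ consists of the points whose $Z$--trajectories stay bounded. We regard it as a subset of $P$, so that the $e_j$ are isotropic submanifolds of $\OB(W,\varphi)$.

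Let $D\subset W$ be a Lagrangian disk with Legendrian boundary, and attach a Weinstein handle $H$ along $\dd D$. The union of $D$ and the core of $H$ is a Lagrangian sphere $L$, with Dehn twist $\tau_L$. The open book $(W\cup H,\varphi\circ\tau_L^{-1})$ is a \emph{negative stabilization} of $(W,\varphi)$.

\begin{prop}[\cite{vK,Av}]\label{prop:dict}\
\begin{itemize}
\item[(a)] Attaching a Weinstein handle to the page, and extending the monodromy by the identity, performs subcritical contact surgery along the attaching sphere, viewed in the binding. In particular, a boundary connected sum of pages gives the contact connected sum. For $H$ and $L$ as above, the Legendrian lift of $L$ meets the belt sphere of this surgery transversely in one point.
\item[(b)] For a Lagrangian sphere $L$ in the page, composing the monodromy with $\tau_L^{-1}$ performs contact $(+1)$--surgery along the Legendrian lift of $L$.
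\end{itemize}
\end{prop}

\section{The unknot in a large neighborhood}\label{sec:large}

This section proves (2)$\Rightarrow$(3). The coordinate changes in the proof are standard; compare \cite[Lemmas 2.5 and 2.6]{CoMa}.

\begin{prop}\label{prop:large}
The standard unknot is loose in $(\R^3\times\C^{n-1},\ker(\alpha_\ot+\la_\st))$. Consequently it is loose in every overtwisted manifold.
\end{prop}

\begin{proof}
Let $j$ be an embedding of contact $3$--manifolds with $j^*\alpha'=e^g\alpha$. It induces contact embeddings of the products with $(\C^{n-1},\la_\st)$ and with $(T^*\R^{n-1},-p\,dq)$, namely
\begin{equation}\label{eq:lift}
(a,w)\longmapsto(j(a),e^{g(a)/2}w),\qquad(a,q,p)\longmapsto(j(a),q,e^{g(a)}p).
\end{equation}
By the first formula and Theorem \ref{thm:bem} in dimension three, we may assume that $\alpha_\ot=\alpha_0$. The Reeb flow of $\alpha_0$ is linear on each cylinder $\{r=\text{const}\}$, hence complete. For $w=q+ip$ we have $\la_\st=-p\,dq+\frac12d(q\cdot p)$. Flowing the first factor for time $-\frac12q\cdot p$ therefore identifies $(\R^3\times T^*\R^{n-1},\alpha_0-p\,dq)$ with our manifold.

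Embed $J^1\R$ in $(\R^3,\ker\alpha_0)$ away from $D_\ot$. By \eqref{eq:lift} this embeds $J^1\R^n=J^1\R\times T^*\R^{n-1}$. Take a proper convex function $\kappa\geq0$ on $\R^{n-1}$ that vanishes on the cube $I=[-1,1]^{n-1}$, and let $U=\La_f$ be the standard unknot with $f(q_0,q)=1-q_0^2-\kappa(q)$. The part of $U$ over $I$ is $\ell\times I\times\{0\}$, where $\ell\subset J^1\R$ is the knot with front $z^2=(1-q_0^2)^3$.

By Theorem \ref{thm:mnps}(c), the knot $\ell$ has a chart $(B,\sigma)$ in $(\R^3,\ker\alpha_0)$. Lifting it by \eqref{eq:lift} gives the chart $(B\times I\times\R^{n-1},\sigma\times I\times\{0\})$ for $U$. After the rescaling $(q,p)\mapsto(\rho q,p/\rho)$ with $\rho$ large, this contains a loose chart.

The second statement follows from the first and Theorem \ref{thm:bem}.
\end{proof}

\section{Displacing a ball from a page}\label{sec:page}

This section proves (3)$\Rightarrow$(1). Let $X=\OB(W,\varphi)$ with $W$ Weinstein, and let $K\subset P\subset X$ be the skeleton and the closed page of Subsection \ref{ssec:ob}. We first show that both $P$ and its complement can be compressed towards $K$.

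\begin{lemma}\label{lem:page}
Let $G\subset X$ be a neighborhood of $K$.
\begin{itemize}
\item[(a)] A contact isotopy, supported arbitrarily near $P$, carries $P$ into $G$.
\item[(b)] Every relatively compact open subset of $X\sm P$ admits a contact embedding in $G$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The page $P$ and the opposite page form a smooth hypersurface. Choose a contact Hamiltonian $h$, supported near $P$, that is a defining function for this hypersurface in a smaller neighborhood of $P$ and is positive for small $t>0$. For a contact form $\alpha$ with Reeb field $R$, its contact vector field $\zeta$ is given by
\[
\alpha(\zeta)=h,\qquad\iota_\zeta d\alpha=dh(R)\,\alpha-dh .
\]
Near the interior of $P$ use $\alpha=dt+\la$. Then $h=gt$ with $g>0$, and $\zeta=gZ$ along $P$. Near the binding use $\alpha=\la|_{\dd W}+x\,dy-y\,dx$, so that $P=\{y=0,\ x\geq0\}$. Then $h=gy$ with $g>0$, and $\zeta=-\frac g2\dd_x$ along $P$.

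Thus $\zeta$ is tangent to $P$ and points outwards along $\dd P$, and $K$ is the set of points that remain in $P$ for all positive times. The images of $P$ under the backward flow are nested compact sets with intersection $K$. They eventually lie in $G$.

(b) The set $X\sm P$ is open in $\widehat W\times\R$. The flow of $-(Z+t\dd_t)$ rescales $dt+\la$, and it carries any compact set into any neighborhood of $K\times\{0\}$. A small such neighborhood embeds in $G$ by the quotient map.
\end{proof}

From now on, connected sums with $X$ are formed along a Darboux ball $b\subset X\sm P$. A neighborhood of $P$ is then a subset of the sum.

\begin{prop}\label{prop:displace}
Suppose that the standard unknot is loose in $Y$. Then every smoothly embedded closed ball $A\subset Y\#X$ can be displaced from $P$ by a contact isotopy.
\end{prop}

\begin{proof}
We displace $A$ from $K$ one cell at a time, starting with $K_0=\emptyset$. Suppose that $A$ lies in $M=(Y\#X)\sm K_{j-1}$. This manifold is connected, since the cells have codimension at least three, and $e_j$ is a properly embedded isotropic submanifold of it. The set $M\sm e_j$ contains the complement of a Darboux ball in $Y$. So $e_j$ is either subcritical or, by Corollary \ref{cor:loose}, loose in $M$.

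A compactly supported smooth isotopy of $M$ shrinks $A$ to a small ball around a point outside $e_j$. By Lemma \ref{lem:move}, a compactly supported contact isotopy of $M$ displaces $A$ from $e_j$. It extends by the identity to $Y\#X$, and the image of $A$ is a smooth ball disjoint from $K_j$.

After $m$ steps $A$ is disjoint from $K$. Lemma \ref{lem:page}(a) then gives a contact isotopy of $Y\#X$ that moves $P$ off $A$, and we apply its inverse to $A$.
\end{proof}

\begin{thm}\label{thm:unknot}
If the standard unknot is loose in $Y$, then $Y$ is overtwisted.
\end{thm}

\begin{proof}
Let $X$ be $S^{2n+1}$ with an overtwisted contact structure, presented as an open book by Theorem \ref{thm:giroux}. Choose the Darboux ball $b$ disjoint from $P$ and from an overtwisted disk.

Let $X'$ be a second copy of $X$. Its unknot is loose by Proposition \ref{prop:large}, so Proposition \ref{prop:displace} applies to $X'\#X$. This sum is diffeomorphic to $S^{2n+1}$. Hence the complement of the interior of a Darboux ball in it is a smooth closed ball, and we can displace that ball from $P$. In other words, $P$ lies in the interior of a Darboux ball of $X'\#X$. Thus a neighborhood of $K$ in $X$ embeds in $S^{2n+1}_\st$. By Lemma \ref{lem:page}(b),
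\begin{equation}\label{eq:std}
\text{every relatively compact open subset of $X\sm P$ embeds in $S^{2n+1}_\st$.}
\end{equation}

Now apply Proposition \ref{prop:displace} to the ball $A=X\sm\Int b$ in $Y\#X$. It yields an overtwisted disk in $(Y\#X)\sm P=Y\#(X\sm P)$. By compactness the disk lies in $Y\#N$, for some relatively compact connected open set $N\subset X\sm P$ containing $b$. The embedding of $N$ given by \eqref{eq:std} sends $b$ to a Darboux ball. It therefore induces a contact embedding
\[
Y\#N\longrightarrow Y\#S^{2n+1}_\st\cong Y ,
\]
and so $Y$ contains an overtwisted disk.
\end{proof}

\section{Meridians and $(+1)$--surgery}\label{sec:surgery}

This section proves (5)$\Rightarrow$(3), in the notation of Subsection \ref{ssec:surgery}. For a unit vector $v\in\R^n$ let $c_v(t)=(\cos t,\ v\sin t)$, a great circle through the north pole of $S^n$. For $\theta\in[0,\pi]$ put
\[
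r=e^{\sin^2\theta},\qquad\psi=\theta+\sin2\theta .
\]
The \emph{meridian} $\mu\subset N_+\sm\La_+$ is the image of $S^n$ under the map
\[
c_v(\theta)\longmapsto(x,y)=\bigl(r\,c_v(\psi),\ c_v(\sin2\theta)\bigr).
\]
Since $|\sin2\theta|\leq1<\pi/2$, it lies in $J^1E\subset N_+$, where $E$ is the open northern hemisphere.

\begin{lemma}\label{lem:meridian}
The meridian $\mu$ is a standard unknot in $J^1E$, and $\Phi(\mu)$ is loose in $N_-$.
\end{lemma}

\begin{proof}
Identify $E$ with $\R^n$ by coordinates that are geodesic normal coordinates near the closed unit ball. Write $c_v(\theta)=(u_0,u)$, so that $u_0^2+|u|^2=1$ and $r=e^{|u|^2}$. By \eqref{eq:jet} the meridian is
\[
(q,p,z)=(2u_0u,\ ru,\ 2ru_0).
\]
It is Legendrian, since $dz$ and $p\,dq$ both equal $2r(1-2u_0^2)\,du_0$. The Legendre transform $(q,p,z)\mapsto(p,-q,z-q\cdot p)$ is a contactomorphism of $J^1\R^n$, and it takes $\mu$ to
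\[
(ru,\ -2u_0u,\ 2ru_0^3).
\]
The map $u\mapsto e^{|u|^2}u$ is a diffeomorphism of $\R^n$, so we can define $f$ by $f(ru)=(2r)^{2/3}(1-|u|^2)$. The last display is then $\La_f$, with $t=(2r)^{1/3}u_0$. As $\{f\geq0\}$ is a round disk, $\mu$ is a standard unknot.

For $0<\theta<\pi$ we have $0<\psi<\pi$. Over the complement of the poles, $N_-$ is the product $J^1(0,\pi)\times T^*S^{n-1}$. By \eqref{eq:jet}, the part of $\Phi(\mu)$ in this product is the zero section $S^{n-1}$ times the arc
\[
\psi=\theta+\sin2\theta,\qquad p=r^2\sin\theta,\qquad z=r^2\cos\theta,\qquad0<\theta<\pi .
\]
Since $\psi'=4\cos^2\theta-1$, the front of this arc has exactly two cusps, at $\theta=\pi/3$ and $\theta=2\pi/3$. On $(0,\pi/2]$ the slope $p$ is strictly increasing, so the two branches that leave the first cusp do not meet again. The substitution $\theta\mapsto\pi-\theta$ acts by $(\psi,z)\mapsto(\pi-\psi,-z)$, so the same holds on $[\pi/2,\pi)$. The two halves are separated by the sign of $z$. The front is therefore a zigzag. Thus $\Phi(\mu)$ has a chart $(B\times T^*S^{n-1},\sigma\times S^{n-1})$, and it is loose.
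\end{proof}

The meridian links $\La_+$, so it is not a standard unknot in the complement of $\La_+$. A second meridian cancels the linking number.

\begin{lemma}\label{lem:double}
There is a Legendrian sphere $U\subset N_+\sm\La_+$ with the following properties.
\begin{itemize}
\item[(a)] $U$ is a standard unknot in a Darboux ball $b\subset N_+$.
\item[(b)] $\Phi(U)$ is loose in $N_-$.
\item[(c)] The projection $U\to\La_+$ is not onto.
\item[(d)] A smooth isotopy in $N_+\sm U$ moves $\La_+$ off $b$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mu_2$ be the image of $\mu$ under $(x,y)\mapsto(-x,-y)$. Let $\mu_1=\delta_s(\mu)$, with $s$ so small that $\Phi(\mu_1)$ has a loose chart $C$ disjoint from $\Phi(\mu_2)$. The two spheres lie over opposite open hemispheres, so $\mu_2$ is a standard unknot in $N_+\sm\mu_1$. The map $x/|x|:N_+\sm\La_+\to S^n$ has the same degree on both, up to sign. Orient them so that the degrees are opposite.

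Let $F$ be the fibre of $N_+\to\La_+$ over a point of the equator, and put
\[
V=N_+\sm\bigl(\La_+\cup F\cup\Phi^{-1}(C)\bigr).
\]
The map $\Phi$ identifies $V$ with the complement in $N_-$ of a closed ball and of submanifolds of codimension at least two. So $V$ is connected. It meets $\mu_1$ and $\mu_2$, and $N_+$ is simply connected. Lemma \ref{lem:sum} gives an oriented sum $U=\mu_1\#\mu_2$ along an arc in $V$. It is Legendrian isotopic to $\mu_1$, which proves (a). It agrees with $\mu_1\cup\mu_2$ outside $V$, so it misses $\La_+$ and $F$, and $C$ is a loose chart for $\Phi(U)$. This proves (b) and (c).

Let $\Delta\subset b$ be a disk bounded by $U$. Up to sign, the intersection number $\Delta\cdot\La_+$ is the degree of $x/|x|$ on $U$, which is zero. Since $b$ is a ball, $\La_+$ is smoothly isotopic in $N_+$ to a sphere $\La'$ disjoint from $b$, and $\Delta\cdot\La'=0$ as well. The kernel of $H_n(N_+\sm U)\to H_n(N_+)$ is generated by a small sphere linking $U$, which meets $\Delta$ once. Hence $\La_+$ and $\La'$ are homologous in $N_+\sm U$. This manifold is $(n-1)$--connected by general position, so they are homotopic in it by the Hurewicz theorem. For $n\geq2$, homotopic embeddings of $S^n$ in a simply connected $(2n+1)$--manifold are isotopic \cite{Ha}. This proves (d).
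\end{proof}

\begin{thm}\label{thm:surgery}
Let $Y$ be the contact $(+1)$--surgery of $Y'$ along a loose Legendrian sphere $\La$. Then the standard unknot is loose in $Y$.
\end{thm}

\begin{proof}
Identify $\La$ with $\La_+$ as in Subsection \ref{ssec:surgery}, and take $U$ and $b$ from Lemma \ref{lem:double}. A loose chart $C'$ for $\La$ meets $\La$ in a disk. Every isotopy of $\La$ within itself extends to a contact isotopy of $Y'$. By (c), we may thus assume that $C'$ misses the projection of $U$ to $\La$.

Apply $\delta_s$ to all the data of Lemma \ref{lem:double}. For small $s$, the ball $b$ and the isotopy in (d) lie in the part of $N_+$ that is identified with a subset of $Y'$. The loose chart in (b) lies in the part of $N_-$ that is glued into $Y$. Finally $U$ is so close to its projection that it misses $C'$. Hence $U$ is loose in $Y$, and $\La$ is loose in $Y'\sm U$.

By (d), Lemma \ref{lem:move} applies in $Y'\sm U$ to the Legendrian $\La$ and the closed set $b\sm U$. It gives a contactomorphism $g$ of $Y'$, equal to the identity near $U$, with $g(b)\cap\La=\emptyset$. Then $g(b)$ is a Darboux ball in $Y'\sm\La\subset Y$, and $U$ is a standard unknot in it.
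\end{proof}

\section{Negative stabilizations}\label{sec:stab}

We now prove (6)$\Rightarrow$(5) and (1)$\Rightarrow$(6). The first implication was already pointed out in \cite{CMP}, and our argument for the second is a variant of the one given there.

\begin{prop}\label{prop:65}
A contact manifold supported by a negatively stabilized open book results from contact $(+1)$--surgery along a loose Legendrian sphere.
\end{prop}

\begin{proof}
Let $Y=\OB(W\cup H,\varphi\circ\tau_L^{-1})$, and let $\La$ be the Legendrian lift of $L$ to $Y'=\OB(W\cup H,\varphi)$. By Proposition \ref{prop:dict}(b), $Y$ is the $(+1)$--surgery of $Y'$ along $\La$. By Proposition \ref{prop:dict}(a), $Y'$ arises from $\OB(W,\varphi)$ by subcritical surgery along $\dd D$, and $\La$ meets the belt sphere transversely in one point. A connected Legendrian with this property is loose \cite[Proposition 2.8]{CM}.

In the present case the reason is short. The sphere $\La$ consists of a closed Legendrian disk in $\OB(W,\varphi)$ with boundary $\dd D$, capped off inside the handle. All closed Legendrian disks are ambiently contact isotopic, so this one has a loose chart disjoint from its boundary. The chart survives when the surgery is performed close enough to $\dd D$.
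\end{proof}

\begin{prop}\label{prop:16}
Every closed overtwisted manifold $Y$ is supported by a negatively stabilized open book.
\end{prop}

\begin{proof}
Let $X_-=\OB(D^*S^n,\tau^{-1})$, where $\tau$ is the Dehn twist along the zero section. Inverting the monodromy does not change the underlying unoriented manifold, so $X_-$ is diffeomorphic to $\OB(D^*S^n,\tau)=S^{2n+1}_\st$. By Theorem \ref{thm:bem}, the complement of a point in $X_-$ embeds in $Y$. Let $b\subset X_-$ be a Darboux ball around that point. Replacing the image of $X_-\sm\Int b$ by a hemisphere of $S^{2n+1}_\st$ gives a closed contact manifold $Y'$ with $Y\cong Y'\#X_-$.

Write $Y'=\OB(W,\varphi)$ by Theorem \ref{thm:giroux}. Then $Y\cong\OB(W\natural D^*S^n,\varphi\circ\tau^{-1})$ by Proposition \ref{prop:dict}(a). This open book is the negative stabilization of $(W,\varphi)$ along a small boundary-parallel Lagrangian disk.
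\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The manifold in (2) is an open ball, so Theorem \ref{thm:bem} gives (1)$\Rightarrow$(2). Proposition \ref{prop:large} gives (2)$\Rightarrow$(3), and Theorem \ref{thm:unknot} gives (3)$\Rightarrow$(1).

By Theorem \ref{thm:mnps}(b), some open contact ball contains a plastikstufe as in (4). Hence (1)$\Rightarrow$(4), by Theorem \ref{thm:bem}. Conversely, Theorem \ref{thm:mnps}(a), applied to a standard unknot away from the plastikstufe, gives (4)$\Rightarrow$(3).

Theorem \ref{thm:surgery} gives (5)$\Rightarrow$(3). For (1)$\Rightarrow$(5), perform Legendrian surgery on $Y$ along a standard unknot disjoint from an overtwisted disk. Let $Y'$ be the result and $\La\subset Y'$ the belt sphere, so that $Y$ is the $(+1)$--surgery of $Y'$ along $\La$. The manifold $Y'\sm\La$ is overtwisted. By Proposition \ref{prop:large} and Corollary \ref{cor:loose}, the sphere $\La$ is loose.

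Thus (1)--(5) are equivalent. For closed $Y$, Propositions \ref{prop:16} and \ref{prop:65} give (1)$\Rightarrow$(6)$\Rightarrow$(5). \qed

\end{document}
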